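\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{definition}[theorem]{Definition}
\newdefinition{example}[theorem]{Example}
\newdefinition{fact}[theorem]{Fact}
\newdefinition{framework}{Framework}

\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sen}{\mathsf{Sen}}
\newcommand{\red}{\!\upharpoonright\!}
\newcommand{\Los}{\L{}o\'s}

\begin{document}

\begin{frontmatter}

\title{Robinson consistency beyond first-order logic and a Keisler--Shelah theorem for arbitrarily many sorts}
\author{Claude}
\date{Autonomous unpublished manuscript}

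\begin{abstract}
We prove in ZFC that for every infinite cardinal $\mu$ there is a single ultrafilter $U$ on $2^\mu$ such that any two elementarily equivalent many-sorted structures with carriers of size at most $\mu$ have isomorphic $U$-ultrapowers, \emph{however many sorts they have}.
It follows that Robinson's Joint Consistency Theorem holds with the exact bound $2^{2^\mu}$ on the carriers, both in first-order logic and in a layered fragment of hybrid-dynamic logic.
Our main application concerns abstract logics.
If $\theta$ is strongly compact, disjoint classes closed under bounded ultraproducts with fewer than $\theta$ factors can be separated by a class obeying \Los's theorem for those products.
In the universe cut off at a Vop\v{e}nka cardinal above $\theta$, every set of such \Los{} classes then extends to a logic that satisfies Robinson's theorem for \emph{all} signatures and theories and is compact for sets of fewer than $\theta$ sentences.
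Hence, relative to large cardinals, the unrestricted Robinson property together with \Los's theorem for countable ultraproducts does not characterize first-order logic.
\end{abstract}

\begin{keyword}
Robinson consistency \sep ultrapower \sep many-sorted logic \sep abstract model theory \sep hybrid logic
\end{keyword}

\end{frontmatter}

\section{Introduction}

\paragraph{Omitting types and joint consistency}
Which theorems of classical model theory survive in stronger logics?
G\u{a}in\u{a}, Badia and Kowalski~\cite{gbk-ott} study this question for the Omitting Types Theorem in hybrid-dynamic first-order logic.
Following Lindstr\"om~\cite{lindstrom}, they show that its uncountable version brings a form of compactness with it.
They name Robinson's Joint Consistency Theorem as the next goal, and in~\cite{gbk-rob} they prove it for a class of hybrid first-order logics.
That theorem says that two satisfiable theories have a joint model whenever they contain the same complete theory over their common signature.
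We ask how far beyond first-order logic it can hold.

\paragraph{Robinson consistency in abstract logics}
The search for compact extensions of first-order logic with good definability properties began in the 1970s; see~\cite{makowsky-book}.
If every sentence depends on finitely many symbols, the Robinson property is equivalent to full compactness plus Craig interpolation~\cite{ms83,mundici}.
It still forces full compactness if the number of symbols on which a sentence depends is bounded below the first measurable cardinal~\cite{ms83,makowsky-book}.
The closest positive results are due to Shelah.
He found a compact logic with the Beth property~\cite{shelah85}.
He also found the logics $\mathbb{L}^1_\kappa$, which have interpolation~\cite{shelah12} and, for strongly compact $\kappa$, a description by isomorphic iterated ultrapowers~\cite{shelah21}; these are not countably compact.
We know of no published countably compact proper extension of first-order logic with the Robinson property.
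Note that countable compactness and interpolation yield Robinson's theorem for countable theories, whereas our concern is the theorem with no restriction on size.

\paragraph{Isomorphic ultrapowers}
In first-order logic, joint consistency follows from the theorem of Keisler~\cite{keisler61} and Shelah~\cite{shelah71} that elementarily equivalent structures have isomorphic ultrapowers.
The index set in that theorem is at least as large as the structures, so the ultrapowers forget which definable sets were small.
This blocks its use for logics that can speak about size.
Our first result removes the obstacle for structures assembled from small pieces.

\paragraph{Results}
Call a many-sorted structure \emph{$\mu$-bounded} if each of its carriers has size at most $\mu$.
\begin{itemize}
\item \emph{Uniform Isomorphism Theorem} (Theorem~\ref{th:iso}, in ZFC).
One ultrafilter on $2^\mu$ gives isomorphic ultrapowers to all elementarily equivalent $\mu$-bounded structures, for any number of sorts.
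The resulting bound $2^{2^\mu}$ for joint models is exact (Corollary~\ref{cor:joint} and Proposition~\ref{prop:sharp}).
\item \emph{Robinson Consistency Theorem} (Theorem~\ref{th:rob}).
Let $\theta$ be strongly compact, let $\delta>\theta$ be a Vop\v{e}nka cardinal, and take $V_\delta$ as the universe.
Every set of classes satisfying \Los's theorem for bounded ultraproducts with fewer than $\theta$ factors is contained in a logic of such classes that has the unrestricted Robinson property.
This applies, for example, to ``there are at least $\theta$ elements''.
\end{itemize}

\paragraph{Method}
We view an isomorphism of ultrapowers as a solution to a system of constraints with one unknown permutation per sort.
The solutions are closed under the Mal'tsev operation $xy^{-1}z$, which is familiar from coset constraint problems~\cite{feder-vardi}.
The key observation is that this operation allows sorts to be identified until at most $2^{2^\mu}$ remain.
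The other ingredients are borrowed.
Bounding a maximal quotient by the Erd\H{o}s--Rado theorem follows Taylor~\cite{taylor}.
The ultrafilter is built by Shelah's method~\cite{shelah71}.
Bounded ultraproducts are a variant of Keisler's limit ultrapowers~\cite{keisler63}, and describing a structure through its small closed subsets is in the spirit of Kueker~\cite{kueker}.
The final reflection argument is that of Magidor~\cite{magidor} and Makowsky~\cite{makowsky-vp}.

\paragraph{Structure of the paper}
\S\ref{sec:fol} fixes notation.
\S\ref{sec:systems} studies systems of constraints, and \S\ref{sec:iso} derives the Uniform Isomorphism Theorem.
\S\ref{sec:bounded} gives its consequences for bounded models, including Kripke structures.
\S\ref{sec:sep} proves a separation theorem, from which \S\ref{sec:rob} obtains the Robinson Consistency Theorem.
Large cardinals are used only in \S\ref{sec:sep} and \S\ref{sec:rob}.

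\section{Many-sorted first-order logic and ultraproducts}\label{sec:fol}

\paragraph{Signatures and models}
A signature $\Sigma=(S,F,P)$ consists of sets of sorts, finitary operation symbols and finitary relation symbols, all of arbitrary size.
A $\Sigma$-structure $\A$ has a non-empty carrier $\A_s$ for each $s\in S$.
We write $\A\red_\chi$ for the reduct along a signature morphism $\chi$, and $\equiv$ for first-order elementary equivalence.
If a $\Sigma_1$-structure and a $\Sigma_2$-structure have isomorphic reducts to $\Sigma_1\cap\Sigma_2$, then up to isomorphism both are reducts of one $(\Sigma_1\cup\Sigma_2)$-structure.

\paragraph{Ultraproducts}
Ultraproducts $\prod_D\A_j$ and ultrapowers $\A^D$ are formed sort by sort.

\begin{definition}[Bounded ultraproduct]
Let $D$ be an ultrafilter on $J$, let $\rho$ be an infinite cardinal, and let $(\A_j)_{j\in J}$ be a family with at most $\rho$ distinct members.
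The \emph{bounded ultraproduct} $\prod_{D|\rho}\A_j$ is the part of $\prod_D\A_j$ represented by sequences that take at most $\rho$ values.
For a constant family we write $\A^{D|\rho}$.
\end{definition}

For $\rho\geq|J|$ this is the ordinary ultraproduct.

\begin{lemma}\label{lem:bu}
$\prod_{D|\rho}\A_j$ is an elementary substructure of $\prod_D\A_j$.
The construction commutes with reducts, and restricting it to a set in $D$ does not change its isomorphism type.
If $a$ takes at most $\rho$ values, then $(\prod_{D|\rho}\A_j,[a])=\prod_{D|\rho}(\A_j,a_j)$.
\end{lemma}
\begin{proof}
Take finitely many sequences, each with at most $\rho$ values.
If $b_j$ is chosen as a function of $\A_j$ and of their entries at $j$, then $b$ has at most $\rho$ values.
This gives closure under the operations and the Tarski--Vaught test.
It also lets us extend to $J$ a sequence given on a member of $D$.
The remaining claims are immediate.
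\end{proof}

\paragraph{Combinatorics}
We use two classical theorems.

\begin{fact}[Erd\H{o}s--Rado \cite{er}]\label{fact:er}
If $\lambda$ is infinite and the pairs from a set of size greater than $2^\lambda$ are coloured with $\lambda$ colours, then there is an infinite subset all of whose pairs have the same colour.
\end{fact}

\begin{fact}[Engelking--Kar\l{}owicz \cite{ek}]\label{fact:ek}
Let $\mu$ and $\lambda$ be infinite with $\lambda^\mu=\lambda$.
There are functions $f_i\colon\lambda\to\mu$, for $i<2^\lambda$, such that for every partial function $h$ from $2^\lambda$ to $\mu$ with $|h|\leq\mu$, the set
\[
[h]=\{\xi<\lambda\mid f_i(\xi)=h(i)\text{ for all }i\in\operatorname{dom}h\}
\]
is non-empty.
\end{fact}

\section{Systems of constraints}\label{sec:systems}

\begin{framework}
In \S\ref{sec:systems}--\S\ref{sec:bounded}, $\mu$ is an infinite cardinal and $\lambda=2^\mu$.
\end{framework}

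\begin{definition}[System]
A \emph{label} of arity $n\geq1$ is a pair $(R^0,R^1)$ of subsets of $\mu^n$.
A \emph{system} $I$ is a set of \emph{nodes} with a set of \emph{constraints} $(R^0,R^1;s_1,\dots,s_n)$, where $(R^0,R^1)$ is a label of arity $n$ and $s_1,\dots,s_n$ are nodes, not necessarily distinct.
A \emph{morphism} of systems is a map on nodes that sends each constraint to a constraint with the same label.
\end{definition}

There are $\lambda$ labels.
A \emph{subsystem} keeps some of the nodes and some of the constraints on them; it is \emph{finite} if it keeps finitely many of each.
For an equivalence relation $\sim$ on the nodes, the system $I/{\sim}$ has the classes as nodes and the images of the constraints of $I$ as constraints.

A system $I$ determines a signature with a sort for each node and a relation symbol for each constraint.
For $e\in\{0,1\}$, let $I^e$ be the structure in which every carrier is $\mu$ and the symbol of $(R^0,R^1;s_1,\dots,s_n)$ denotes $R^e$.

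\begin{definition}[Consistency and solutions]
$I$ is \emph{consistent} if $I^0\equiv I^1$.
For an ultrafilter $D$, a \emph{$D$-solution} of $I$ is an isomorphism $(I^0)^D\to(I^1)^D$.
Explicitly, it is a family of permutations $\pi_s$ of the ultrapower $\mu^D$, one for each node, such that
\[
(\pi_{s_1}\times\dots\times\pi_{s_n})\big[(R^0)^D\big]=(R^1)^D
\quad\text{for every constraint }(R^0,R^1;s_1,\dots,s_n).
\]
\end{definition}

\begin{lemma}\label{lem:basic}\
\begin{enumerate}
\item A system is consistent iff all its finite subsystems are.
\item A system with a $D$-solution is consistent.
\item If $g\colon I\to J$ is a morphism and $\pi$ is a $D$-solution of $J$, then $s\mapsto\pi_{g(s)}$ is a $D$-solution of $I$.
\item A disjoint union of consistent systems is consistent.
\end{enumerate}
\end{lemma}
\begin{proof}
A sentence mentions finitely many sorts and symbols, which gives (1).
Statement (2) follows from \Los's theorem, and (3) from the explicit description of solutions.
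For (4), no atomic formula links two summands, so every sentence is logically equivalent to a Boolean combination of sentences about single summands.
\end{proof}

\subsection{Systems with at most $2^\lambda$ nodes}

Shelah's construction has room for $2^\lambda$ sorts, because a finite tuple of sorts carries only $\lambda$ relations.
Since this is not the usual statement of his theorem, we give the proof.

\begin{proposition}\label{prop:small}
Every consistent system $I$ with at most $2^\lambda$ nodes has a $U$-solution for some ultrafilter $U$ on $\lambda$.
\end{proposition}
\begin{proof}
Take the functions $f_i$ of Fact~\ref{fact:ek}, and call the partial functions $h$ there \emph{patterns}.
A pattern \emph{avoids} $Z\subseteq2^\lambda$ if its domain is disjoint from $Z$.
For $\lambda\leq\nu<2^\lambda$, call $(D,Z)$ \emph{$\nu$-free} if
\begin{itemize}
\item $D$ is a filter on $\lambda$ with a base of size at most $\nu$, and $Z\subseteq 2^\lambda$ has size at most $\nu$;
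\item $X\cap[h]\neq\emptyset$ for all $X\in D$ and all patterns $h$ avoiding $Z$.
\end{itemize}
The pair $(\{\lambda\},\emptyset)$ is $\lambda$-free.
The union of an increasing chain of at most $\nu$ many $\nu$-free pairs is $\nu$-free.
We proceed in three steps.

\begin{enumerate}[label=S\arabic*)]
\item \emph{Given at most $\nu$ subsets of $\lambda$, every $\nu$-free pair extends to a $\nu$-free pair whose filter contains each of them or its complement.}

By the remark on chains, it suffices to treat one set $Y$.
If $Y$ meets $X\cap[h]$ for all $X\in D$ and all $h$ avoiding $Z$, add $Y$ to $D$.
Otherwise $Y\cap X_0\cap[h_0]=\emptyset$ for some such $X_0$ and $h_0$.
Add $[h_0]$ to $D$ and $\operatorname{dom}h_0$ to $Z$.
The new filter contains $\lambda\setminus Y$.
The new pair is $\nu$-free, since $h\cup h_0$ is a pattern avoiding $Z$ whenever $h$ avoids $Z\cup\operatorname{dom}h_0$.

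\item \emph{Let $(D,Z)$ be $\nu$-free and let $G$ be a set of at most $\nu$ functions $\lambda\to\mu$.
There are $Z'\supseteq Z$ of size at most $\nu$ and $i\in Z'$ such that}
\begin{equation}\label{eq:hit}
X\cap[h]\cap\{\xi\mid f_i(\xi)=g(\xi)\}\neq\emptyset
\end{equation}
\emph{for all $X\in D$, all $g\in G$ and all patterns $h$ avoiding $Z'$.}

Fix $X$ in the base of $D$ and $g\in G$.
Call $(i,h)$ \emph{bad} if $i\notin\operatorname{dom}h$, its \emph{support} $\{i\}\cup\operatorname{dom}h$ is disjoint from $Z$, and \eqref{eq:hit} fails.
Suppose there are bad pairs $(i_\zeta,h_\zeta)$, for $\zeta<\mu$, with pairwise disjoint supports.
Then $h=\bigcup_{\zeta<\mu}(h_\zeta\cup\{(i_\zeta,\zeta)\})$ is a pattern avoiding $Z$.
Take $\xi\in X\cap[h]$ and put $\zeta=g(\xi)$.
Then $\xi\in[h_\zeta]$ and $f_{i_\zeta}(\xi)=g(\xi)$, so $(i_\zeta,h_\zeta)$ is not bad, a contradiction.

Hence a maximal family of bad pairs with disjoint supports has fewer than $\mu$ members.
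Add its supports to $Z$, for every $X$ in the base and every $g\in G$.
This gives a set $Z''$ of size at most $\nu$ that meets the support of every bad pair.
Choose $i\notin Z''$ and let $Z'=Z''\cup\{i\}$.

\item \emph{The back-and-forth construction.}

List in order type $2^\lambda$ all triples $(e,s,a)$ with $e\in\{0,1\}$, $s$ a node and $a\colon\lambda\to\mu$.
(We may assume that $I$ has a node.)
Let $x_\alpha$ be a variable whose sort is the node of the $\alpha$-th triple.
We choose functions $a^0_\alpha,a^1_\alpha\colon\lambda\to\mu$ and an increasing sequence of $(\lambda+|\alpha|)$-free pairs $(D_\alpha,Z_\alpha)$.
For a formula $\varphi(x_{\beta_1},\dots,x_{\beta_n})$ put
\[
\|\varphi\|^e=\{\xi<\lambda\mid I^e\models\varphi(a^e_{\beta_1}(\xi),\dots,a^e_{\beta_n}(\xi))\}.
\]
We maintain the following condition:
\begin{equation}\label{eq:inv}
\|\varphi\|^0\text{ and }\|\varphi\|^1\text{ agree on a set in }D_\alpha
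\text{ whenever the free variables of }\varphi\text{ have indices below }\alpha.
\end{equation}
It holds for $\alpha=0$ because $I$ is consistent.
At limits take unions.

At stage $\alpha$, assume by symmetry that the triple is $(0,s,a)$.
Put $a^0_\alpha=a$ and $\nu=\lambda+|\alpha|$.
Identify two formulas in the same variables if they define the same relation in $I^0$ and the same relation in $I^1$.
This leaves at most $\lambda$ formulas in each finite tuple of variables, hence at most $\nu$ formulas in the variables $x_\beta$ with $\beta\leq\alpha$.
By S1, extend $(D_\alpha,Z_\alpha)$ to a $\nu$-free pair $(D,Z)$ that decides $\|\varphi\|^0$ for all of them.
Let $p=\{\varphi\mid\|\varphi\|^0\in D\}$.
This set is closed under conjunction and contains $\varphi$ or $\neg\varphi$ for each $\varphi$.

For $\varphi\in p$, condition~\eqref{eq:inv} gives $\|\exists x_\alpha\,\varphi\|^1\in D$.
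Let $g_\varphi\colon\lambda\to\mu$ pick a witness in $I^1$ at each point of this set.
Apply S2 to the functions $g_\varphi$, and put $a^1_\alpha=f_i$ and $Z_{\alpha+1}=Z'$.
Then
\[
\|\varphi\|^1\supseteq\|\exists x_\alpha\,\varphi\|^1\cap\{\xi\mid f_i(\xi)=g_\varphi(\xi)\}\qquad\text{for all }\varphi\in p.
\]
Let $D_{\alpha+1}$ be generated by $D$ and the sets $\|\varphi\|^1$ for $\varphi\in p$.
By~\eqref{eq:hit} the new pair is $\nu$-free.
Both $\|\varphi\|^0$ and $\|\varphi\|^1$ lie in $D_{\alpha+1}$ for $\varphi\in p$, so \eqref{eq:inv} holds at $\alpha+1$.
\end{enumerate}
Let $U$ be an ultrafilter containing every $D_\alpha$.
By~\eqref{eq:inv}, the assignment $[a^0_\alpha]\mapsto[a^1_\alpha]$, taken in the sort of $x_\alpha$, is well defined and preserves all formulas.
It is total and onto because every triple was listed.
\end{proof}

\subsection{Identifying nodes}

The next lemma is the reason why the number of sorts does not matter.

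\begin{lemma}[Three copies]\label{lem:three}
Let $F$ be a finite system with distinguished nodes $x,y$, and let $J$ be consistent.
Suppose that three morphisms $F\to J$ send $(x,y)$ to $(b,c)$, $(a,c)$ and $(a,b)$, respectively.
Then the system $F/(x=y)$, obtained by identifying $x$ with $y$, is consistent.
\end{lemma}
\begin{proof}
The three images lie in a finite subsystem of $J$.
By Proposition~\ref{prop:small}, it has a $D$-solution $\pi$ for some $D$.
Pulling $\pi$ back gives three $D$-solutions $\sigma,\tau,\upsilon$ of $F$, in the order listed.
Each is an isomorphism $(F^0)^D\to(F^1)^D$, hence so is $\sigma\circ\tau^{-1}\circ\upsilon$.
Its components at $x$ and $y$ are
\[
\pi_b\circ\pi_a^{-1}\circ\pi_a=\pi_b
\qquad\text{and}\qquad
\pi_c\circ\pi_c^{-1}\circ\pi_b=\pi_b.
\]
As these are equal, it induces a $D$-solution of $F/(x=y)$.
\end{proof}

\begin{proposition}\label{prop:quotient}
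Every consistent system $I$ has a morphism into a consistent system with at most $2^\lambda$ nodes.
\end{proposition}
\begin{proof}
Consider the equivalence relations $\sim$ for which $I/{\sim}$ is consistent.
The union of a chain of them agrees with a member of the chain on any given finite set of nodes.
By Lemma~\ref{lem:basic}(1), it is again such a relation.
Choose a maximal one by Zorn's lemma, let $J$ be the quotient, and well-order its nodes.

For nodes $a<b$ of $J$, maximality says that $J/(a=b)$ is inconsistent.
So some finite subsystem $F_{ab}$ of $J$ contains $a,b$ and has $F_{ab}/(a=b)$ inconsistent.
Colour $\{a,b\}$ by the isomorphism type of $(F_{ab},a,b)$.
There are at most $\lambda$ colours.
If $J$ had more than $2^\lambda$ nodes, Fact~\ref{fact:er} would give $a<b<c$ with
\[
(F_{ab},a,b)\cong(F_{ac},a,c)\cong(F_{bc},b,c).
\]
By Lemma~\ref{lem:three}, $F_{ab}/(a=b)$ would be consistent, a contradiction.
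\end{proof}

\section{Uniform Isomorphism Theorem}\label{sec:iso}

\begin{theorem}[Uniform Isomorphism Theorem]\label{th:iso}
There is an ultrafilter $U_\mu$ on $2^\mu$ such that, for every signature $\Sigma$ and all $\mu$-bounded $\Sigma$-structures $\A$ and $\B$,
\[
\A\equiv\B\quad\text{iff}\quad\A^{U_\mu}\cong\B^{U_\mu}.
\]
\end{theorem}
\begin{proof}
Form the disjoint union of all consistent systems whose nodes are ordinals below $2^\lambda$.
It is consistent by Lemma~\ref{lem:basic}(4).
By Proposition~\ref{prop:quotient}, it maps into a consistent system $J$ with at most $2^\lambda$ nodes.
By the same proposition, every consistent system maps into one of the summands, hence into $J$.
Proposition~\ref{prop:small} gives an ultrafilter $U=U_\mu$ on $\lambda$ and a $U$-solution of $J$.
By Lemma~\ref{lem:basic}(3), \emph{every} consistent system has a $U$-solution.

Let $\A\equiv\B$ be $\mu$-bounded.
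Replace operations by their graphs, and discard the nullary relation symbols, on which $\A$ and $\B$ agree.
Let $\A^+$ have carriers $\A_s\times\mu$.
Its relations are the inverse images, under the first projections, of the relations of $\A$ and of equality on each sort; call the latter $E_s$.
Define $\B^+$ likewise.
These structures are interpreted by the same formulas in $\A$ and $\B$, each enlarged by the pure set $\mu$ as a new sort.
Hence $\A^+\equiv\B^+$.

Identify each carrier of $\A^+$ and $\B^+$ with $\mu$.
Every relation symbol then gives a constraint, whose label is the pair of its interpretations.
The resulting system is consistent, and a $U$-solution of it is an isomorphism $(\A^+)^U\to(\B^+)^U$.
Factoring by the relations $E_s$ gives $\A^U\cong\B^U$.
The converse follows from \Los's theorem.
\end{proof}

The theorem also applies to structures with large carriers, once their small subsets are regarded as sorts.

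\begin{definition}[Cover]
A \emph{$\mu$-cover} of $\A$ is a family $(A_h)_{h\in\mathcal H}$ of subsets of the disjoint union of the carriers, each of size at most $\mu$, such that every subset of size at most $\mu$ lies in some $A_h$.
We write $(\A,A_h)_{h\in\mathcal H}$ for the expansion by the unary relations $A_h\cap\A_s$.
\end{definition}

\begin{corollary}\label{cor:cover}
If $(\A,A_h)_{h\in\mathcal H}\equiv(\B,B_h)_{h\in\mathcal H}$ for $\mu$-covers of $\A$ and $\B$, then $\A^{U_\mu|\mu}\cong\B^{U_\mu|\mu}$.
\end{corollary}
\begin{proof}
Put $U=U_\mu$ and assume that the signature is relational.
By hypothesis, $A_h\cap\A_s$ is non-empty iff $B_h\cap\B_s$ is.
Take the pairs $(h,s)$ for which this happens as sorts.
Let $\A'$ have carriers $A_h\cap\A_s$.
Its relations are the restrictions of the relations of $\A$, including equality, to all products of carriers of the appropriate original sorts.
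Define $\B'$ likewise.
Relativizing quantifiers shows that $\A'\equiv\B'$, and both are $\mu$-bounded.

Theorem~\ref{th:iso} gives bijections $(A_h\cap\A_s)^U\to(B_h\cap\B_s)^U$ that jointly preserve and reflect all these relations.
Because equality between different pieces is among them, the bijections combine into one injective map.
A sequence with at most $\mu$ values lies in a single piece.
So this map has domain $\A^{U|\mu}$ and range $\B^{U|\mu}$, and it is an isomorphism.
\end{proof}

\section{Joint consistency with bounded carriers}\label{sec:bounded}

The L\"owenheim--Skolem theorem bounds a joint model in terms of the size of the signature.
Theorem~\ref{th:iso} gives a bound that is independent of the signature.

\begin{corollary}\label{cor:joint}
Let $T$ be a complete first-order theory over $\Sigma$.
Let $(T_i)_i$ be any family of extensions of $T$, over signatures that intersect pairwise in $\Sigma$.
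If each $T_i$ has a $\mu$-bounded model, then $\bigcup_iT_i$ has a $2^{2^\mu}$-bounded model.
\end{corollary}
\begin{proof}
The $U_\mu$-ultrapowers of the given models have isomorphic $\Sigma$-reducts, and their carriers have size at most $\mu^\lambda=2^\lambda$.
Amalgamate them.
\end{proof}

\begin{proposition}[Sharpness]\label{prop:sharp}
The bound $2^{2^\mu}$ in Corollary~\ref{cor:joint} cannot be lowered, even for two theories.
\end{proposition}
\begin{proof}
Let $V$ be a vector space of dimension $\mu$ over the two-element field, so that its double dual $V^{**}$ has size $2^\lambda$.
Use a sort $v$ and sorts $s_\psi$ for $\psi\in V^{**}$, all with carrier $V$.
For $\phi\in V^*$, a predicate $Q_\phi$ on $v$ denotes $\ker\phi$.
An operation $+\colon v\,s_\psi\to s_\psi$ denotes addition.
A predicate $P_{\psi,\phi}$ on $s_\psi$ denotes $\{x\mid\phi(x)=0\}$ in $\A$ and $\{x\mid\phi(x)=\psi(\phi)\}$ in $\B$.

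On finitely many functionals, $\psi$ agrees with evaluation at some vector.
Translating each $s_\psi$ by such a vector shows that the reducts of $\A$ and $\B$ to any finite subsignature are isomorphic.
Thus $\A\equiv\B$.
Let $T_1$ be the theory of $\A$ with constants $c_\psi$ naming $0$ in $s_\psi$.
Let $T_2$ be the theory of $\B$ with different constants $d_\psi$ naming $0$ in $s_\psi$.

In a joint model, choose $x_\psi$ of sort $v$ with $x_\psi+c_\psi=d_\psi$.
By $T_1$, we have $Q_\phi(x_\psi)$ iff $P_{\psi,\phi}(d_\psi)$.
By $T_2$, the latter holds iff $\psi(\phi)=0$.
So the $2^\lambda$ elements $x_\psi$ are distinct.
\end{proof}

In particular, no ultrafilter on $\mu$ can serve in Theorem~\ref{th:iso}.

\paragraph{Kripke structures}
We use the hybrid-dynamic logic $\mathsf{HDFOLR}$ of~\cite[\S3]{gbk-ott}, for signatures in which all sorts are rigid.
A Kripke structure $(W,M)$ has a frame $W$ and a first-order structure $M_w$ at each world; the $M_w$ share their carriers and their rigid symbols.
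It is \emph{named} if every world is denoted by a nominal.
Call a sentence \emph{layered} if no possibility operator and no quantifier over worlds occurs in the scope of a quantifier over data.
Elsewhere, all operators may be used freely, including iteration of actions.

\begin{corollary}\label{cor:kripke}
Let $\Delta_1,\Delta_2$ have the same nominals and agree on which common symbols are rigid.
For $i=1,2$, let $(W_i,M_i)$ be a named $\mu$-bounded model of a set $T_i$ of layered $\Delta_i$-sentences.
If the two models satisfy the same layered $(\Delta_1\cap\Delta_2)$-sentences, then $T_1\cup T_2$ has a named $2^{2^\mu}$-bounded model.
\end{corollary}
\begin{proof}
The sentences $@_k\,k'$ and $@_k\langle m\rangle k'$, for common modalities $m$, let us identify the common reducts of the two frames.
Let $M_i^\flat$ be the first-order structure with the rigid symbols and one copy of each flexible symbol for each world.
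Since the worlds are named, first-order sentences about $M_i^\flat$ are layered sentences in the symbols $@_k\,\sigma$ and $@_k\,\pi$.
Hence the common reducts of $M_1^\flat$ and $M_2^\flat$ are elementarily equivalent.
By Theorem~\ref{th:iso}, the Kripke structures obtained by taking $U_\mu$-ultrapowers world by world can be amalgamated.

These ultrapowers preserve layered sentences.
Indeed, fix the current world and the values of the world variables.
Then an atom, or a subsentence headed by an outermost data quantifier, becomes a first-order sentence about $M_i^\flat$, and \Los's theorem applies.
The remaining operators refer only to the frame, which has not changed.
\end{proof}

\begin{example}
Corollary~\ref{cor:kripke} fails for unrestricted sentences.
Take countably many nominals for distinct worlds, one sort, and no other common symbols.
Let $T_1=\{\forall x\,\exists z\,@_z(c=x)\}$, where $c$ is a flexible constant and $z$ ranges over worlds.
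Let $T_2$ say that $\aleph_1$ rigid constants are distinct.
Each theory has a named model with an infinite carrier, and by back-and-forth these models satisfy the same common sentences.
But every named model of $T_1$ is countable.
\end{example}

\section{\Los{} classes and separation}\label{sec:sep}

\begin{framework}
From now on, $\theta$ is a strongly compact cardinal and $\delta>\theta$ is inaccessible.
Signatures and structures are taken from $V_\delta$, and a \emph{class} of structures is a subset of $V_\delta$.
\emph{Small} means of size less than $\theta$.
A bounded ultraproduct is \emph{small} if its index set is small.
\end{framework}

Thus $\theta$ is inaccessible and has the following compactness property.
A set of propositional formulas built with small conjunctions and disjunctions is satisfiable whenever all its small subsets are~\cite[\S4]{kanamori}.

\begin{definition}[\Los{} class]
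A class $K$ of $\Sigma$-structures is \emph{closed} if it is closed under isomorphisms and small bounded ultraproducts.
It is a \emph{\Los{} class} if both $K$ and its complement are closed.
By Lemma~\ref{lem:bu}, this says that $K$ is closed under isomorphisms and
\begin{equation}\label{eq:los}
\textstyle\prod_{D|\rho}\A_j\in K\quad\text{iff}\quad\{j\mid\A_j\in K\}\in D
\end{equation}
for every small bounded ultraproduct.
\end{definition}

\begin{lemma}\label{lem:los}
Every first-order sentence defines a \Los{} class.
\Los{} classes are closed under complements, finite unions, inverse images under reducts, and existential quantification of a constant.
The reducts of the members of a closed class to a subsignature form a closed class.
\end{lemma}
\begin{proof}
The claims about first-order sentences, Boolean operations and inverse images follow from Lemma~\ref{lem:bu} and~\eqref{eq:los}.
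Let $K$ be a \Los{} class over $\Sigma$ with one more constant.
If $(\prod_{D|\rho}\A_j,[a])\in K$, where $a$ takes at most $\rho$ values, then $(\A_j,a_j)\in K$ for $D$-almost all $j$.
Conversely, if almost every $\A_j$ has a witness, choose it as a function of $\A_j$.
The resulting sequence takes at most $\rho$ values and is a witness in the product.
For the last claim, choose in the same way one expansion for each distinct factor.
\end{proof}

\begin{example}\label{ex:theta}
The one-sorted structures of size at least $\theta$ form a \Los{} class.
A small product of small sets is small, because $\theta$ is inaccessible.
In the other direction, fix an injection $e_\A\colon\theta\to\A$ for each distinct factor $\A$.
Then $\alpha\mapsto[(e_{\A_j}(\alpha))_j]$ is an injection into the bounded ultraproduct.
This class is not first-order definable.
\end{example}

\begin{theorem}[Separation Theorem]\label{th:sep}
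If $K_0$ and $K_1$ are disjoint closed classes of $\Sigma$-structures, then some \Los{} class contains $K_1$ and is disjoint from $K_0$.
\end{theorem}
\begin{proof}
Take a propositional variable $p_\A$ for each $\Sigma$-structure $\A$.
Consider the axioms $\neg p_\A$ for $\A\in K_0$, the axioms $p_\A$ for $\A\in K_1$, and the axioms
\begin{equation}\label{eq:axiom}
p_\A\leftrightarrow\bigvee_{Y\in D}\bigwedge_{j\in Y}p_{\A_j}
\end{equation}
whenever $\A$ is isomorphic to a small bounded ultraproduct $\prod_{D|\rho}\A_j$.
One-element index sets account for isomorphisms.
A satisfying assignment defines the required class, so it suffices to satisfy a small set $\Phi$ of axioms.

Let $\X$ be the set of structures mentioned in $\Phi$.
Choose a small infinite $\nu$ bounding $|\Phi|$, $|\X|$ and the sizes of the index sets in $\Phi$.
Put $\mu=2^\nu$, so that $\mu^\nu=\mu$.
Let $E$ be the disjoint union of all carriers of all members of $\X$.
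For each axiom~\eqref{eq:axiom} in $\Phi$, fix an isomorphism $g\colon\A\to\prod_{D|\rho}\A_j$, and for each element $a$ of $\A$ fix a representative $(a_j)_j$ of $g(a)$.
Call $H\subseteq E$ \emph{invariant} if, for each of these axioms and each element $a$ of its structure $\A$,
\begin{equation}\label{eq:invariant}
a\in H\quad\text{iff}\quad\{j\mid a_j\in H\}\in D.
\end{equation}
Let $\mathcal H$ be the set of invariant sets of size at most $\mu$.

\begin{enumerate}[label=S\arabic*)]
\item \emph{Every $X\subseteq E$ of size at most $\mu$ lies in a member of $\mathcal H$.}

For each axiom, add to $X$ all $a_j$ with $a\in X$, and all $a$ with $\{j\mid a_j\in X\}\in D$.
An element of the second kind is determined by a partial sequence with values in $X$.
So at most $\mu^\nu=\mu$ elements are added in all.
Iterate $\nu^+$ times, taking unions at limits.
The result has size at most $\mu$, and any $\nu$ of its elements appear together at an earlier stage.
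Hence it is invariant.

\item \emph{First-order sentences about $\mathcal H$ respect the axioms~\eqref{eq:axiom} in $\Phi$.}

For $\A\in\X$, let $\A^\sharp=(\A,H\cap\A)_{H\in\mathcal H}$.
By~\eqref{eq:invariant}, each chosen $g$ is an isomorphism $\A^\sharp\to\prod_{D|\rho}\A_j^\sharp$.
By Lemma~\ref{lem:bu}, for every first-order sentence $\varphi$ of the expanded signature,
\[
\A^\sharp\models\varphi\quad\text{iff}\quad\{j\mid\A_j^\sharp\models\varphi\}\in D.
\]

\item \emph{Some such $\varphi$ holds in $\A^\sharp$ for all $\A\in\X\cap K_1$ and fails in $\A^\sharp$ for all $\A\in\X\cap K_0$.}

Suppose not.
Disjoint closed subsets of the Stone space of complete theories are separated by a sentence.
So the closures of the two sets $\{\operatorname{Th}(\A^\sharp)\mid\A\in\X\cap K_e\}$, for $e=0,1$, have a common point.
Hence there are ultrafilters $D_e$ on $\X\cap K_e$ with
\[
\textstyle\prod_{D_0}\A^\sharp\equiv\prod_{D_1}\A^\sharp.
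\]
Let $\B_e\in K_e$ be the $\Sigma$-reduct of $\prod_{D_e}\A^\sharp$.
In it, each $H\in\mathcal H$ denotes a set of size at most $\mu^\nu=\mu$.
Representatives for $\mu$ elements of $\B_e$ use at most $\mu$ elements of $E$, and by S1 these lie in a single $H$.
Thus $\mathcal H$ indexes $\mu$-covers of $\B_0$ and $\B_1$.
By Corollary~\ref{cor:cover},
\[
\B_0^{U_\mu|\mu}\cong\B_1^{U_\mu|\mu}.
\]
The index set $2^\mu$ is small, whatever the size of $\mathcal H$.
So these structures lie in both $K_0$ and $K_1$, a contradiction.
\end{enumerate}
Declare $p_\A$ true iff $\A^\sharp\models\varphi$.
By S2 and S3, this satisfies $\Phi$.
\end{proof}

\section{Robinson Consistency Theorem}\label{sec:rob}

It remains to select, for each signature, a \emph{set} of \Los{} classes that suffices for all separations.
Here ``set'' is meant in the sense of $V_\delta$.

\begin{definition}[Logic]
A \emph{logic} $\Lg$ assigns to each signature $\Sigma$ a family $\Sen^\Lg(\Sigma)$ of fewer than $\delta$ isomorphism-closed classes of $\Sigma$-structures, called \emph{sentences}.
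These include the first-order sentences.
They are closed under negation, finite disjunction, existential quantification of a constant, and translation along signature morphisms, where $\chi$ translates $K$ to $\{\A\mid\A\red_\chi\in K\}$.
Satisfaction is membership.
\end{definition}

An inaccessible cardinal $\delta$ is a \emph{Vop\v{e}nka cardinal} if for every $A\subseteq V_\delta$ there is $\kappa<\delta$ with the following property (see~\cite[\S24]{kanamori}).
Whenever $\kappa<\eta<\delta$, there are $\zeta<\delta$ and an elementary embedding
\begin{equation}\label{eq:vp}
j\colon(V_\eta,\in,A\cap V_\eta)\to(V_\zeta,\in,A\cap V_\zeta)
\quad\text{with critical point }\kappa\text{ and }j(\kappa)>\eta.
\end{equation}

\begin{theorem}[Robinson Consistency Theorem]\label{th:rob}
Assume that $\delta$ is a Vop\v{e}nka cardinal.
Every family $\mathcal Q$ of fewer than $\delta$ \Los{} classes is contained in a logic $\Lg$ with the following properties.
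\begin{enumerate}
\item Every sentence is a \Los{} class.
Every small finitely satisfiable set of sentences is satisfiable.
\item Let $T_i\subseteq\Sen^\Lg(\Sigma_i)$ for $i=1,2$, with no restriction on size.
If $T_1\cup T_2$ has no model, then $T_1\models\gamma$ and $T_2\models\neg\gamma$ for a single sentence $\gamma\in\Sen^\Lg(\Sigma_1\cap\Sigma_2)$.
\item If $T_1$ and $T_2$ are satisfiable and contain the same complete $\Lg$-theory over $\Sigma_1\cap\Sigma_2$, then $T_1\cup T_2$ is satisfiable.
\end{enumerate}
\end{theorem}
\begin{proof}
We regard each class as carrying its signature, and proceed in four steps.
\begin{enumerate}[label=S\arabic*)]
\item \emph{Closing under separation.}

Define an increasing continuous sequence $(L_\alpha)_{\alpha<\delta}$ of families of \Los{} classes with $L_0=\mathcal Q$.
To obtain $L_{\alpha+1}$, use only signatures and morphisms in $V_\alpha$, and add to $L_\alpha$:
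\begin{itemize}
\item all first-order sentences;
\item all negations, finite disjunctions, existential quantifications and translations of members of $L_\alpha$;
\item for all $\Gamma_1,\Gamma_2\subseteq L_\alpha$ over $\Sigma_1,\Sigma_2$ with no joint model, one \Los{} class $\gamma$ over $\Sigma_1\cap\Sigma_2$ with $\Gamma_1\models\gamma$ and $\Gamma_2\models\neg\gamma$.
\end{itemize}
The first two items add only \Los{} classes, by Lemma~\ref{lem:los}.
By the same lemma, the reducts to $\Sigma_1\cap\Sigma_2$ of the models of $\Gamma_i$ form a closed class.
These two classes are disjoint, since a common member would give a joint model.
So Theorem~\ref{th:sep} provides $\gamma$.
As $\delta$ is inaccessible, $|L_\alpha|<\delta$ for all $\alpha$.

Enumerate $\bigcup_\alpha L_\alpha$, allowing repetitions, as $(K_\beta)_{\beta<\delta}$.
Do this so that $L_\alpha=\{K_\beta\mid\beta<e(\alpha)\}$ for a strictly increasing function $e\colon\delta\to\delta$.
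Let $\Sigma(\beta)$ be the signature of $K_\beta$.

\item \emph{The logic.}

Let $A\subseteq V_\delta$ be the tagged union of the relation $\{(\beta,\A)\mid\A\in K_\beta\}$ and the graphs of $e$ and $\beta\mapsto\Sigma(\beta)$.
Take $\kappa$ as in~\eqref{eq:vp}; being a critical point, it is inaccessible.

Each of the two functions $F$ recorded in $A$ maps $\kappa$ into $V_\kappa$.
Indeed, given $\alpha<\kappa$, take $j$ with $\eta$ a limit above the rank of $F(\alpha)$.
Then $j(F(\alpha))=F(j(\alpha))=F(\alpha)$ has rank below $j(\kappa)$, so $F(\alpha)$ has rank below $\kappa$.
Therefore $L_\kappa=\{K_\beta\mid\beta<\kappa\}$, and all its signatures lie in $V_\kappa$.

Let $\Sen^\Lg(\Sigma)$ consist of the translations of the classes $K_\beta$, for $\beta<\kappa$, along morphisms $\chi\colon\Sigma(\beta)\to\Sigma$.
We code such a sentence by the pair $(\beta,\chi)$.
There are fewer than $\delta$ of them, and all are \Los{} classes.

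Any set of fewer than $\kappa$ sentences uses fewer than $\kappa$ symbols.
After these are renamed into $V_\kappa$, the set lies in some $L_\alpha$ with $\alpha<\kappa$.
By S1, it follows that $\Lg$ is a logic containing $\mathcal Q$, and that (2) holds when $|T_1|,|T_2|<\kappa$.

\item \emph{A set $T\subseteq\Sen^\Lg(\Sigma)$ is satisfiable if all its subsets of size less than $\kappa$ are.}

Regard $T$ as a set of codes.
Choose a limit cardinal $\eta<\delta$ above $\kappa$ and $|T|$ such that $V_\eta$ contains $\Sigma$, $T$ and a model of each such subset.
Take $j$ as in~\eqref{eq:vp}.
Satisfaction of a code is defined from $A$, correctly in both $V_\eta$ and $V_\zeta$.
By elementarity, every subset of $j(T)$ of size less than $j(\kappa)$ holds in some $j(\Sigma)$-structure.
The pointwise image $j[T]$ is such a subset; let $\B$ satisfy it.

Since arities are finite, $j$ restricts to a signature morphism $\iota\colon\Sigma\to j(\Sigma)$.
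For $(\beta,\chi)\in T$, the embedding fixes $\beta$ and fixes $\Sigma(\beta)$ together with each of its symbols.
So $j(\beta,\chi)=(\beta,\iota\circ\chi)$, and $\B\red_\iota\models T$.

\item \emph{Conclusion of the proof.}

For the compactness claim in (1), take the usual ultraproduct of models of the finite subsets.
Its index set is small, so~\eqref{eq:los} applies.
For (2), S3 gives subsets of $T_1$ and $T_2$ of size less than $\kappa$ with no joint model, and S2 separates them.
For (3), suppose there is no joint model and take $\gamma$ from (2).
The common complete theory contains $\gamma$ or $\neg\gamma$, so one of $T_1,T_2$ is unsatisfiable, a contradiction.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}[Regularity]\label{rem:regular}
The logic $\Lg$ also admits relativization and substitution.
Suppose that $\Lg$-formulas over $\Sigma$ describe the carriers, operations and relations of a $\Sigma'$-structure, and let $\gamma'$ be a $\Sigma'$-sentence.
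Add to $\Sigma$ a disjoint copy of $\Sigma'$ and maps from the new sorts to the old ones.
Let $T_1$ say that these maps form an isomorphism onto the described structure, and that the copy satisfies $\gamma'$.
Let $T_2$ say the same of a second copy, with $\neg\gamma'$.
There is no joint model.
The sentence given by Theorem~\ref{th:rob}(2) therefore expresses that the described structure satisfies $\gamma'$, whenever the formulas do describe a structure.
\end{remark}

\begin{corollary}\label{cor:main}
If there is a Vop\v{e}nka cardinal $\delta$ above a strongly compact cardinal, then over the universe $V_\delta$ there is a regular proper extension of first-order logic, with a set of sentences for each signature, that satisfies \Los's theorem for countable ultraproducts, countable compactness, and Robinson's Joint Consistency Theorem for all signatures and theories.
\end{corollary}
\begin{proof}
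Apply Theorem~\ref{th:rob} and Remark~\ref{rem:regular} to the class of Example~\ref{ex:theta}.
\end{proof}

\section{Conclusion}

The index set in the Keisler--Shelah theorem need only depend on the size of the individual carriers.
In ZFC, this gives joint consistency with an exact bound on the carriers.
With large cardinals, it shows that any set of \Los{} classes can be completed to a logic with the unrestricted Robinson property.

The second result has limitations.
It is a relative consistency result, and the logic is obtained by choice, with no explicit syntax.
The logic of Corollary~\ref{cor:main} is not fully compact, since it can say that a sort is small.
By the results of~\cite{ms83,makowsky-book} recalled in the introduction, an example of this kind needs at least a measurable cardinal.
We do not know whether the Vop\v{e}nka cardinal can be dispensed with.

\begin{thebibliography}{99}

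\bibitem{ek} R.~Engelking, M.~Kar\l{}owicz, Some theorems of set theory and their topological consequences, Fund. Math. 57 (1965) 275--285.

\bibitem{er} P.~Erd\H{o}s, R.~Rado, A partition calculus in set theory, Bull. Amer. Math. Soc. 62 (1956) 427--489.

\bibitem{feder-vardi} T.~Feder, M.~Y. Vardi, The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory, SIAM J. Comput. 28 (1998) 57--104.

\bibitem{gbk-ott} D.~G\u{a}in\u{a}, G.~Badia, T.~Kowalski, Omitting Types Theorem in hybrid-dynamic first-order logic with rigid symbols, arXiv:2203.08720 (2022).

\bibitem{gbk-rob} D.~G\u{a}in\u{a}, G.~Badia, T.~Kowalski, Robinson consistency in many-sorted hybrid first-order logics, arXiv:2208.08708 (2022).

\bibitem{kanamori} A.~Kanamori, The Higher Infinite, second edition, Springer, 2003.

\bibitem{keisler61} H.~J. Keisler, Ultraproducts and elementary classes, Indag. Math. 23 (1961) 477--495.

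\bibitem{keisler63} H.~J. Keisler, Limit ultrapowers, Trans. Amer. Math. Soc. 107 (1963) 382--408.

\bibitem{kueker} D.~W. Kueker, Countable approximations and L\"owenheim--Skolem theorems, Ann. Math. Logic 11 (1977) 57--103.

\bibitem{lindstrom} P.~Lindstr\"om, Omitting uncountable types and extensions of elementary logic, Theoria 44 (1978) 152--156.

\bibitem{magidor} M.~Magidor, On the role of supercompact and extendible cardinals in logic, Israel J. Math. 10 (1971) 147--157.

\bibitem{makowsky-book} J.~A. Makowsky, Compactness, embeddings and definability, in: J.~Barwise, S.~Feferman (Eds.), Model-Theoretic Logics, Springer, 1985, Chapter XVIII.

\bibitem{makowsky-vp} J.~A. Makowsky, Vop\v{e}nka's principle and compact logics, J. Symbolic Logic 50 (1985) 42--48.

\bibitem{ms83} J.~A. Makowsky, S.~Shelah, Positive results in abstract model theory: a theory of compact logics, Ann. Pure Appl. Logic 25 (1983) 263--299.

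\bibitem{mundici} D.~Mundici, Compactness, interpolation and Friedman's third problem, Ann. Math. Logic 22 (1982) 197--211.

\bibitem{shelah71} S.~Shelah, Every two elementarily equivalent models have isomorphic ultrapowers, Israel J. Math. 10 (1971) 224--233.

\bibitem{shelah85} S.~Shelah, Remarks in abstract model theory, Ann. Pure Appl. Logic 29 (1985) 255--288.

\bibitem{shelah12} S.~Shelah, Nice infinitary logics, J. Amer. Math. Soc. 25 (2012) 395--427.

\bibitem{shelah21} S.~Shelah, Isomorphic limit ultrapowers for infinitary logic, Israel J. Math. 246 (2021) 21--46.

\bibitem{taylor} W.~Taylor, Some constructions of compact algebras, Ann. Math. Logic 3 (1971) 395--435.

\end{thebibliography}

\end{document}
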